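\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[A dimension-free density gap for minimizing clusters]
{A dimension-free gap for the perimeter density at singular points of a
minimizing cluster in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch and Marini proved that a minimizing conical cluster with at least three
chambers has density at least $3/2$, with equality only for the triple junction.
We show that every other such cone has density at least $3/2+\delta$, where
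$\delta>0$ depends neither on the dimension nor on the number of chambers. We
also prove a sharp and rigid lower bound for junctions at which $q$ chambers meet
in a topologically stable way, for every $q$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the perimeter density of a minimizing cluster at
points where three or more chambers meet. The definitions are collected in
Section~\ref{sec.prel}.

Existence and partial regularity of isoperimetric clusters go back to Almgren
\cite{Alm}; see also \cite{Ma}. By the monotonicity formula, the local study of
their singularities begins with minimizing \emph{conical} clusters. In the plane
the only singular one is $Y$, three half-lines meeting at $120$ degrees. In
$\R^3$ Taylor \cite{Ta} showed that the singular ones are $Y\times\R$ and the
tetrahedral cone. The structure of minimal surfaces near these two models is
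described in \cite{Si,CES}.

In higher dimensions there is no classification, and one looks for information
that does not depend on $N$. Hirsch and Marini \cite{HM} proved that a minimizing
conical cluster $\E$ with at least three chambers has density
$\Theta_0(\E)\ge3/2$, with equality only for $Y\times\R^{N-2}$. For fixed $N$,
compactness and Simon's regularity theorem \cite{Si} show that the value $3/2$ is
isolated. That argument gives no control as $N$ grows, so it allows other cones,
possibly with many chambers, whose densities tend to $3/2$. Our main result
excludes this.

\begin{thm}\label{thm.gap}
There is an absolute constant $\delta>0$ with the following property. Let
$N\ge2$ and let $\E$ be a minimizing conical cluster in $\R^N$ with at least
three chambers. Then either $\E=Y\times\R^{N-2}$ up to a rotation, or
\[
\Theta_0(\E)\ge\frac32+\delta .
\]
\end{thm}

In particular, four or more chambers force the density to be at least
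$3/2+\delta$. For two chambers the corresponding question concerns the gap above
$1$. Gaps depending on the dimension follow from \cite{All,CLY}. Ilmanen and
White \cite{IW} obtained the bound $\sqrt2$ for topologically nontrivial
minimizing hypercones with an isolated singularity, and the sharp bound for
smooth links is the subject of the recent preprint \cite{OA}. These results do
not apply at the level $3/2$, which already exceeds the density of the Simons
cone.

Our second result extends the sharp bound of \cite{HM} to junctions of more
chambers. Let $\mathcal S_q$ be the cluster in $\R^{q-1}$ formed by the Voronoi
cells of the vertices of a regular simplex centred at the origin. It is
minimizing \cite{LM}, and its density is
\[
\vartheta_q=\sqrt\pi\;\mathbb E\max(g_1,\dots,g_q),
\]
where the $g_i$ are independent standard Gaussians. Thus $\vartheta_3=3/2$,
$\vartheta_4=\frac3\pi\arccos(-\frac13)\approx1.8245$, and
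$\vartheta_q\sim\sqrt{2\pi\log q}$.

We say that a conical cluster $\E$ has \emph{order at least $q$} if, for some
$\varrho>0$, whenever closed sets $C_i\subset\{\dist(\cdot,\E(i))\le\varrho\}$
cover $\R^N$, some $q$ of them have a common point. By scaling, the choice of
$\varrho$ is irrelevant. In words, small perturbations cannot remove all $q$-fold
points.

\begin{thm}\label{thm.order}
Let $q\ge2$ and let $\E$ be a stationary conical cluster in $\R^N$ of order at
least $q$. Then
\[
\Theta_0(\E)\ge\vartheta_q ,
\]
with equality if and only if $\E=\mathcal S_q\times\R^{N-q+1}$ up to a rotation.
\end{thm}

A minimizing cone with at least three chambers has order at least $3$
(Lemma~\ref{lem.order}), so the case $q=3$ contains the bound and the rigidity
statement of \cite{HM}. One would like to replace the order by the number of
chambers. For stationary cones this is false: in Section~\ref{sec.cons} we
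construct such cones in $\R^4$ with arbitrarily many chambers and density below
$7/2$. For minimizing cones we cannot decide the question, even for $q=4$. We
also do not determine the best value of $\delta$.

Both theorems use the Gaussian multi-bubble theorem of Milman and Neeman
\cite{MN}; see \cite{LWWXZ} for recent extensions of it. To prove
Theorem~\ref{thm.gap} we take cones with densities tending to $3/2$, in spaces of
arbitrary dimension, and show the following:
\begin{itemize}
\item[i)] their Gaussian excess $\eps$ with respect to a suitable copy of
$Y\times\R^{N-2}$ tends to zero;
\item[ii)] stationarity bounds $\eps$ by the mean square distance $H$ from that
copy;
\item[iii)] the Gaussian Poincar\'e inequality forces $H=o(\eps)$.
\end{itemize}
Hence $\eps=0$. Items ii) and iii) follow the scheme of Allard \cite{All} and
Simon \cite{Si}. Their covering and compactness arguments depend on the
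dimension, and we replace them with the estimates of Section~\ref{sec.av}.

\section{Preliminaries and basic definitions}\label{sec.prel}

A \emph{conical cluster} $\E=\{\E(i)\}_{i=1}^m$ is a partition of $\R^N$, up to a
null set, into cones with vertex $0$, each of positive measure and locally finite
perimeter. The exterior chamber is counted like any other, and each chamber is
identified with its set of points of density one. Let $\Sigma$ be the union of
the interfaces $\partial^*\E(i)\cap\partial^*\E(j)$, let $\mu$ be
$\mathcal H^{N-1}$ restricted to $\Sigma$, and let $\nu$ be a unit normal. Then
$z\cdot\nu=0$ for $\mu$-a.e.\ $z$, and
\[
\Theta=\Theta_0(\E)=\mu(B_1)/\omega_{N-1}.
\]
The cluster is \emph{minimizing} if no compactly supported change of the chambers
lowers its perimeter. It is \emph{stationary} if $\int\Div_\Sigma X\,d\mu=0$ for
all $X\in C^1_c(\R^N;\R^N)$. Minimizing clusters are stationary. We use one
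further consequence of minimality.

\begin{pro}[{\cite[Remark 4.2 and Lemma 2.1]{HM}}]\label{pro.HM}
If $\E$ is a minimizing conical cluster with at least three chambers, there are
$x_l\in\R^N$ and $r_l>0$ such that $(\E-x_l)/r_l\to Y\times\R^{N-2}$, up to a
rotation. Three chambers converge to the three sectors, both in $L^1_{\rm loc}$
and locally in the Hausdorff sense. The others eventually miss every given ball.
\end{pro}

We write $\gamma$ for the standard Gaussian measure in any dimension, and $P_t$
for the Ornstein--Uhlenbeck semigroup. Gaussian isoperimetry, concentration and
hypercontractivity can be found in \cite{Bo}. The letter $C$ denotes absolute
constants, and subscripts indicate any dependence on parameters. No constant
depends on $N$ or $m$. Set
\[
\rho_{c,t}(z)=(2\pi t)^{-\frac{N-1}2}e^{-\frac{|z-c|^2}{2t}},\quad
\rho=\rho_{0,1},\quad \sigma=\rho\,\mu,\quad
\Phi(c,t)=\int\rho_{c,t}\,d\mu .
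\]
Then $\sigma(\Sigma)=\Theta$ and $\rho\,dz=\sqrt{2\pi}\,d\gamma$.

Let $\E$ be stationary, and let $\varphi$ be smooth and bounded with bounded first
and second derivatives. The test field
$\frac12\rho_{c,t}\,(\varphi\,(z-c)/t+\nabla\varphi)$ gives the weighted form of
Huisken's monotonicity formula \cite{Hu},
\begin{equation}\label{monoton}
\partial_t\int\varphi\,\rho_{c,t}\,d\mu
=\int\Big(\varphi\,\frac{((z-c)\cdot\nu)^2}{2t^2}
+\frac12\tr_\Sigma D^2\varphi\Big)\rho_{c,t}\,d\mu .
\end{equation}
So $\Phi$ is nondecreasing in $t$. Since $\Phi(c,t)=\Phi(c/\sqrt t,1)$, it tends
to $\Theta$ as $t\to\infty$. Completing the square, for all $\lambda\in\R^N$ we
get
\begin{equation}\label{subgauss}
\Phi(c,t)\le\Theta,\qquad
\int e^{\lambda\cdot(z-c)}\rho_{c,t}\,d\mu\le\Theta\,e^{t|\lambda|^2/2}.
\end{equation}
Constant fields multiplied by $\rho_{c,1}$, together with $z\cdot\nu=0$, give
\begin{equation}\label{grad}
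\nabla_c\Phi(c,1)=-\int(c\cdot\nu)\,\nu\,\rho_{c,1}\,d\mu,\qquad
\int z\,d\sigma=0 .
\end{equation}

For a probability vector $v\in\R^m$ with positive entries, let $I_m(v)$ be the
value of $\int\rho\,d\mu$ for the translate of $\mathcal S_m$ whose chambers have
Gaussian measures $v$.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and Section 2]{MN}}]\label{thm.MN}
The function $I_m$ is symmetric and smooth, with negative definite Hessian. It
extends continuously to the closed simplex and equals $I_k$ on the faces with $k$
vertices. Every partition of $\R^N$ into $m$ sets of locally finite perimeter
with positive Gaussian measures $v$ satisfies $\int\rho\,d\mu\ge I_m(v)$. Equality
holds only for isometric images of $\mathcal S_m\times\R^{N-m+1}$.
\end{thm}

In \cite{MN} it is assumed that $m\le N+1$. The general case follows by taking
the product with a Euclidean space. Note that
$I_q(\frac1q,\dots,\frac1q)=\vartheta_q$.

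We shall also need a Poincar\'e inequality that tolerates errors in $L^1$. Here
$\gamma Df$ is the measure $Df$ multiplied by the Gaussian density, and $\|R\|$
is the total mass of $R$.

\begin{lem}\label{lem.poinc}
Let $f\in BV_{\rm loc}(\R^n;\R^3)$ be bounded, with $\gamma Df=G\gamma+R$, where
$G\in L^2(\gamma)$ and $R$ is a finite measure. Then, for every $L>0$,
\[
\int\min(|f|^2,L^2)\,d\gamma\le\frac12\int|G|^2d\gamma
+CL\Big(\|R\|+\Big|\int f\,d\gamma\Big|+\Big|\int G\,d\gamma\Big|\Big).
\]
\end{lem}

\begin{proof}
Let $\varphi=f\min(1,L/|f|)$ and $Z=\int_0^\infty DP_t\varphi\,dt$. Since
$|DP_t\varphi|\le CL(e^{2t}-1)^{-1/2}$, the field $Z$ is continuous and
$|Z|\le CL$. Write $\bar\varphi$ and $\bar Z$ for the Gaussian means. If
$\varphi_k$ is the Hermite component of degree $k$, then
\[
\|Z-\bar Z\|_2^2=\sum_{k\ge2}\frac{\|\varphi_k\|_2^2}k\le\frac12\|\varphi\|_2^2 .
\]
Integration by parts gives
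$\int f\cdot(\varphi-\bar\varphi)\,d\gamma=\int Z\cdot G\,d\gamma+\int Z\cdot dR$.
Therefore
\[
\|\varphi\|_2^2\le\int f\cdot\varphi\,d\gamma
\le\frac{\|\varphi\|_2\|G\|_2}{\sqrt2}
+CL\Big(\|R\|+\Big|\int f\,d\gamma\Big|+\Big|\int G\,d\gamma\Big|\Big).
\]
The first term on the right is at most $\frac12\|\varphi\|_2^2+\frac14\|G\|_2^2$.
\end{proof}

\section{Gaussian averages on the interfaces}\label{sec.av}

In this section $\E$ is a stationary conical cluster with $\Theta\le2$, and
$\|\cdot\|_2$ is the norm of $L^2(\sigma)$. For $c\in\R^N$ and $t>0$ define
\[
K_t\varphi(c)=\int\varphi\,\rho_{e^{-t}c,\,1-e^{-2t}}\,d\mu,\qquad
\LL\varphi=\tr_\Sigma D^2\varphi-z\cdot\nabla\varphi .
\]
By \eqref{subgauss}, $K_t1\le\Theta$. We call $\varphi$ \emph{admissible} if it
is smooth and nonnegative, and $\varphi$, $\nabla\varphi$, $D^2\varphi$ and
$z\cdot\nabla\varphi$ are bounded.

\begin{lem}\label{lem.av}
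The following hold.
\begin{itemize}
\item[(a)] If $\varphi$ is admissible and $c\in\Sigma$, then
\[
\varphi(c)\le K_t\varphi(c)+\int_0^tK_{t'}(\LL\varphi)_-(c)\,dt'.
\]
\item[(b)] $|\nabla K_t\varphi|\le Ct^{-1/2}\sup|\varphi|$.
\item[(c)] $\|\sup_{t>0}K_t|\varphi|\,\|_2\le C\|\varphi\|_2$.
\item[(d)] For every $t>0$ there is $\alpha_t>0$ such that, for admissible
$\varphi$ and Borel sets $B$,
\[
\|\one_B\varphi\|_2\le C_t\,\sigma(B)^{\alpha_t}\|\varphi\|_2
+Ct\,\|(\LL\varphi)_-\|_2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Since $\Sigma$ is a cone,
$K_t\varphi(c)=\int\varphi(e^{-t}z)\rho_{c,e^{2t}-1}(z)\,d\mu(z)$. Hence
\eqref{monoton} gives $\partial_tK_t\varphi\ge K_t\LL\varphi$. The density of
$\mu$ at $c\in\Sigma$ is at least one, and (a) follows.

Let $k_t$ be the symmetric Mehler kernel, so that
$P_t\psi=\int k_t(\cdot,z)\psi(z)\,d\gamma(z)$. Then
\[
T_t\varphi:=(1-e^{-2t})^{-1/2}K_t\varphi=\int k_t(\cdot,z)\varphi(z)\,d\sigma(z),
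\qquad T_{t+t'}=P_{t'}T_t .
\]
In particular $K_{2t}=\sqrt{1+e^{-2t}}\,P_tK_t$. Together with
$|\nabla P_t\psi|\le t^{-1/2}\sup|\psi|$, this gives (b).

For (c) we use Rota's martingale argument \cite{Ro}. Let $\varphi\ge0$, and let
$Z_t$ be the Ornstein--Uhlenbeck process with initial law $\sigma/\Theta$. By the
Markov property,
\[
\Xi_t=\mathbb E[\varphi(Z_0)\mid Z_t]=K_t\varphi(Z_t)/K_t1(Z_t)
\]
is a reverse martingale. With $\Xi^*=\sup_t\Xi_t$ we obtain
\[
K_{2t}\varphi(Z_0)\le\sqrt2\,\mathbb E[K_t\varphi(Z_t)\mid Z_0]
\le3\,\mathbb E[\Xi^*\mid Z_0].
\]
Doob's $L^2$ inequality proves (c).

The operator $T_t$ maps $L^1(\sigma)$ to $L^1(\gamma)$ with norm one, and
$L^\infty$ to $L^\infty$ with norm at most $C_t$. So it maps $L^q(\sigma)$ to
$L^q(\gamma)$ with norm at most $C_t$, for every $q$. Its adjoint
$\psi\mapsto P_t\psi|_\Sigma$ then maps $L^q(\gamma)$ to $L^q(\sigma)$ with the
same bound. We write $T_{3t}=P_tP_tT_t$ and apply Nelson's hypercontractivity to
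the middle factor. This gives $\|K_{3t}\varphi\|_{L^q(\sigma)}\le
C_t\|\varphi\|_2$ with $q=1+e^{2t}>2$. Now (d) follows from (a), H\"older's
inequality and (c).
\end{proof}

\section{Proof of the density gap}\label{sec.gap}

Throughout this section we consider a sequence of minimizing conical clusters
with at least three chambers, in spaces of arbitrary dimension, such that
$\Theta\le7/4$ and $\Theta\to3/2$. We omit the index. The symbol $o(\cdot)$
refers to the limit along the sequence, with all other parameters fixed.

For $j\in\mathbb Z/3\mathbb Z$ let $\xi_j=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$
and $p_j=J\xi_j$, where $J$ is the rotation by $\pi/2$. Let $Y_j$ be the closed
sector between $\xi_j$ and $\xi_{j+1}$, and let $a_j=(p_j-p_{j+1})/3$. Then
\[
a_j-a_{j-1}=p_j,\qquad \sum a_j=0,\qquad
Y_j=\{y:\ a_j\cdot y=\max_ia_i\cdot y\}.
\]
The vectors $a_j$ are the paired calibration of $Y$ from \cite{LM}.

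Take the three chambers singled out by Proposition~\ref{pro.HM}, and merge all
the others into one of them. Call the resulting sets $E_0,E_1,E_2$. Let
$\Sigma_j$ be the interface of $E_{j-1}$ and $E_j$, with $\nu$ pointing into
$E_j$. Set $p=p_j$ on $\Sigma_j$, and $p=0$ on the rest of $\Sigma$. The function
$A=\sum a_j\one_{E_j}$ satisfies $DA=p\otimes\nu\,\mu$. We define
\[
\bar A(c)=\int A(c+z)\,d\gamma(z),\qquad
M(c)=\sqrt{2\pi}\,D\bar A(c)=\int p\otimes\nu\,\rho_{c,1}\,d\mu .
\]
Thus $\bar A(c)=0$ exactly when the sets $E_j-c$ have Gaussian measure $1/3$. For
$Y\times\R^{N-2}$ one has $M(0)=\frac34(\mathrm{Id},0)$.

\subsection{Closeness to $Y\times\R^{N-2}$}

\begin{lem}\label{lem.moments}
If $\bar A(c)=0$, where $c$ may vary along the sequence, then both singular
values of $M(c)$ tend to $3/4$.
\end{lem}

\begin{proof}
For $\theta\in(0,\frac12)$ and $w\in\R^N$, let $u(w)$ be the vector of Gaussian
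measures of the sets $(E_j-c-\theta w)/\sqrt{1-\theta^2}$. By
Theorem~\ref{thm.MN}, $I_3(u(w))\le\Phi(c+\theta w,1-\theta^2)$. Integrating in
$w$, we find
\[
\int I_3(u)\,d\gamma\le\sqrt{1-\theta^2}\,\Phi(c,1)\le\sqrt{1-\theta^2}\,\Theta .
\]
For $Y\times\R^{N-2}$ and $c=0$ both inequalities are equalities.

Put $v=(\frac13,\frac13,\frac13)$, $\beta_j=\int_{E_j-c}z\,d\gamma$ and
$W=\sum|\beta_j|^2$. The Hermite expansion gives
$\int|u-v|^2d\gamma=\theta^2W+O(\theta^4)$. Since $u$ has mean $v$ and is
$C\theta$-Lipschitz, concentration gives $\int|u-v|^3d\gamma=O(\theta^3)$. By
symmetry, $I_3(u)=\frac32-\kappa|u-v|^2+O(|u-v|^3)$ for an absolute $\kappa>0$.
We subtract the identity for $Y\times\R^{N-2}$, which has $W=\frac9{8\pi}$, and
obtain
\[
\kappa\theta^2\Big(\frac9{8\pi}-W\Big)\le\Theta-\frac32+C\theta^3 .
\]
As $\theta$ is arbitrary, $\liminf W\ge\frac9{8\pi}$.

The reverse inequality is the case of three sets in the propeller problem of Khot
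and Naor \cite{KN}, and we need its near-equality case. Let $L$ be the perimeter
of the triangle with vertices $\beta_j$. Since $\sum\beta_j=0$, the squares of its
sides add up to $3W$. By Cauchy's perimeter formula,
\[
W\le\int\max_j\beta_j\cdot z\,d\gamma=\frac L{2\sqrt{2\pi}}
\le\frac{3\sqrt W}{2\sqrt{2\pi}} .
\]
Hence $W\to\frac9{8\pi}$ and $L/\sqrt W\to3$, so the triangle becomes
equilateral. The Gram matrix of the $\beta_j$ therefore tends to that of
$Y\times\R^{N-2}$. Since $M(c)=\sqrt{2\pi}\sum a_j\otimes\beta_j$, we get
$M(c)M(c)^T\to\frac9{16}\mathrm{Id}$.
\end{proof}

\begin{lem}\label{lem.coord}
We have $\Theta\ge3/2$. There are orthonormal coordinates
$z=(y,x)\in\R^2\times\R^{N-2}$ in which $M(0)=(S,0)$, with $S$ symmetric and
$S\to\frac34\mathrm{Id}$.
\end{lem}

\begin{proof}
For a fixed cluster, Proposition~\ref{pro.HM} and homogeneity show that
$\bar A(x_l/r_l+\cdot)$ converges locally uniformly to the corresponding function
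for a copy of $Y\times\R^{N-2}$. On the plane of $Y$ this limit has a
nondegenerate zero. By degree theory, $\bar A$ has a zero. Let $c$ be a zero
closest to the origin. Theorem~\ref{thm.MN} gives $\Theta\ge\Phi(c,1)\ge3/2$.

We claim that $c\to0$. Suppose $c\ne0$ and let $\hat c=c/|c|$. By
Lemma~\ref{lem.moments}, $M(c)$ eventually has rank two. By Lagrange multipliers
$\hat c$ lies in its row space, so $|M(c)\hat c|\ge2/3$. The second directional
derivatives of $\bar A$ are bounded by $C$. Hence
$|M(\lambda\hat c)\hat c|\ge1/2$ whenever $|\lambda-|c||\le\lambda_0$, for an
absolute $\lambda_0>0$. For such $\lambda>0$, \eqref{grad} and Cauchy--Schwarz
give
\[
-\frac d{d\lambda}\Phi(\lambda\hat c,1)
=\lambda\int(\hat c\cdot\nu)^2\rho_{\lambda\hat c,1}\,d\mu
\ge\frac\lambda\Theta|M(\lambda\hat c)\hat c|^2\ge\frac\lambda8 .
\]
For the other $\lambda>0$ the left side is nonnegative. Consequently
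$\Theta-\frac32\ge\frac1{16}|c|\min(|c|,\lambda_0)$, which proves the claim. So
the singular values of $M(0)$ tend to $3/4$, and the polar decomposition of
$M(0)$ provides the coordinates.
\end{proof}

From now on we use these coordinates and regard $\R^2$ as a subspace of $\R^N$.
Let $A_0=a_j$ on $Y_j\times\R^{N-2}$, and define
\[
\eps=\int(1-p\cdot\nu)\,d\sigma=\Theta-\tr S=o(1),\qquad b=(A_0-A)\cdot y\ge0 .
\]
Note that $|\nu-p|^2\le2(1-p\cdot\nu)$ and $\sigma(p=0)\le\eps$. For a Lipschitz
function $\zeta(y)$, integration by parts gives
\begin{equation}\label{flux}
\int\zeta\,p\cdot\nu\,d\sigma=\int A\cdot(\zeta y-\nabla\zeta)\,\rho\,dz .
\end{equation}
The same holds for $Y\times\R^{N-2}$, with $A_0$ in place of $A$ and
$p\cdot\nu=1$. Taking $\zeta=1$ in both, we find
\begin{equation}\label{b}
\int b\,\rho\,dz=\frac32-\tr S\le\eps .
\end{equation}
Let $d_j=\dist(y,Y_j)$. On $E_j$ we have
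$b=\max(0,-p_j\cdot y,\,p_{j+1}\cdot y)$, so $b\le d_j\le2b$ there.

Let $U_j$ be the region where $\xi_j\cdot y=\max_i\xi_i\cdot y$, with ties broken
arbitrarily. On $U_j$ we set
\[
r=\xi_j\cdot y,\quad s=p_j\cdot y,\quad \nu_r=\xi_j\cdot\nu,\quad
\nu_s=p_j\cdot\nu,\quad \tau=1-\nu_s^2 .
\]
Thus $|y|\le2r$, and $|s|$ is the distance from $y$ to the three half-lines.
Finally, let
\[
H=\int\min(s^2,1)\,d\sigma .
\]
The theorem follows from the next two propositions. In these, and in the rest of
the section, we assume that $\eps>0$ along the sequence.

\begin{pro}\label{pro.tilt}
For every $\eta\in(0,\frac14)$,
\[
\int_{r\ge\eta}\tau\,d\sigma\le H+C\eta\eps+o(\eps).
\]
Moreover, $\eps\le CH$ for all sufficiently late terms of the sequence.
\end{pro}

\begin{pro}\label{pro.height}
$H=o(\eps)$.
\end{pro}

We first deduce the theorem and then prove the propositions.

\begin{proof}[Proof of Theorem \ref{thm.gap}]
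By \cite{HM}, $\Theta\ge3/2$ for every cluster in question. If no $\delta$
exists, there is therefore a sequence as above, none of whose terms is a copy of
$Y\times\R^{N-2}$. If $\eps=0$, then \eqref{b} gives $A=A_0$ a.e., and
$\sigma(p=0)=0$ shows that there are no further interfaces. The cluster would
then be $Y\times\R^{N-2}$. So $\eps>0$ for every term, and the two propositions
contradict each other.
\end{proof}

\subsection{Distance from $Y\times\R^{N-2}$}

\begin{lem}\label{lem.dist}
For $\eta,\ell\in(0,1]$ the following hold.
\begin{itemize}
\item[(i)] $H\le C\eps$.
\item[(ii)] $\int_{r\le\eta}b\,\rho\,dz+\int_{r\le\eta}s^2\,d\sigma\le C\eta\eps$.
\item[(iii)] $\gamma(E_j\cap\{d_j>\ell\})=o(\eps)$ and $\sigma(|s|>\ell)=o(\eps)$.
\item[(iv)] $\gamma(A\ne A_0)\le C\sqrt\eps$ and
$\gamma(A\ne A_0,\ r\le\eta)\le C\eta\sqrt\eps$. Moreover
$\sigma(r\le\eta)\le C\eta+o(1)$.
\end{itemize}
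\end{lem}

\begin{proof}
Let $g=\min(d_j^2,1)$, let $\zeta(y)$ be Lipschitz with $0\le\zeta\le1$, and let
$Z=\zeta g\nabla d_j$. Outside $Y_j$ we have $\Delta d_j\le1/d_j$ and
$y\cdot\nabla d_j\ge0$. Hence $\Div Z-y\cdot Z\le3\zeta d_j+g|\nabla\zeta|$. The
unit vector $\nabla d_j$ lies between $-p_j$ and $p_{j+1}$, which form an angle of
$60$ degrees. So its product with the outer normal of $E_j$ is at least
$\frac12-|\nu-p|\ge\frac14-2(1-p\cdot\nu)$. The divergence theorem yields
\begin{equation}\label{trace}
\int_{\partial^*E_j}\zeta g\,d\sigma
\le C\int_{E_j}(\zeta d_j+g|\nabla\zeta|)\rho\,dz+C\eps\sup\zeta g .
\end{equation}
With $\zeta=1$ and \eqref{b} this becomes
\begin{equation}\label{trace1}
\int_{\partial^*E_j}\min(d_j^2,1)\,d\sigma\le C\eps .
\end{equation}
Since $|s|\le\max(d_{j-1},d_j)$ everywhere and $\sigma(p=0)\le\eps$, (i) follows.

For (ii) we may assume $\eta\le1/4$. Let $\zeta$ be the piecewise affine function
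on $\R$ with nodes $-2\eta$, $2\eta$, $1$, which equals $4\eta$ at $2\eta$ and
vanishes outside $(-2\eta,1)$. Then
$\zeta'(t)-t\zeta(t)\ge\one_{|t|\le2\eta}-12\eta$. Put
$\psi=\min((p_j\cdot y)_+,1)$, so that $\psi\le\min(d_{j-1},1)$. We apply the
divergence theorem on $E_{j-1}$ to $\psi\,\zeta(\xi_j\cdot y)\,\xi_j\,\rho$.
Because $\xi_j\cdot p_j=0$ and $\xi_j\cdot p_{j-1}>0$, the product of $\xi_j$
with the outer normal of $E_{j-1}$ is at most $|\nu-p|$. By \eqref{b} and
\eqref{trace1},
\[
\int_{E_{j-1}\cap\{r\le\eta\}}\psi\rho\,dz
\le12\eta\int_{E_{j-1}}\psi\rho\,dz
+4\eta\int_{\partial^*E_{j-1}}\psi|\nu-p|\,d\sigma\le C\eta\eps .
\]
The mirror image of this argument applies to $(-p_{j-1}\cdot y)_+$. Together they
bound the first term in (ii). For the second term, use \eqref{trace} with a
cutoff between $r=\eta$ and $r=2\eta$. On its support $d_j\le4\eta$, so
$g|\nabla\zeta|\le Cd_j$ and $\zeta g\le C\eta^2$. The set $\{p=0\}$ contributes
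at most $4\eta^2\eps$.

By \eqref{b}, \eqref{trace1} and the coarea formula, there is
$t\in(\ell/2,\ell)$ such that the Gaussian measure and the Gaussian perimeter of
$E_j\cap\{d_j>t\}$ are both at most $C_\ell\eps$. By Gaussian isoperimetry, the
ratio of measure to perimeter tends to zero with the measure. This gives the
first half of (iii).

For the second half, mollify $\one_{|s|>3\ell/4}$ to get an admissible function
$\varphi(y)$ with $\one_{|s|\ge\ell}\le\varphi\le\one_{|s|>\ell/2}$. Then
$\varphi+|\LL\varphi|\le C_\ell\one_{|s|>\ell/2}$, whose norm in $L^2(\sigma)$ is
at most $C_\ell\sqrt\eps$ by (i). The set $B=\{|s|>\ell\}$ has $\sigma(B)=o(1)$.
So Lemma~\ref{lem.av}(d) gives $\sigma(B)^{1/2}\le(o(1)+C_\ell t)\sqrt\eps$, and
$t>0$ is arbitrary.

Where $A\ne A_0$ we have $b\ge|s|/2$. Splitting this set at $|s|=\sqrt\eps$, we
obtain the first two bounds in (iv) from \eqref{b} and (ii). In particular
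$A-A_0\to0$ in $L^2(\gamma)$. Now apply \eqref{flux} to a cutoff $\zeta$ between
$r=\eta$ and $r=2\eta$. It shows that $\int\zeta\,d\sigma$ tends to its value for
$Y\times\R^{N-2}$, which is at most $C\eta$.
\end{proof}

\subsection{The tilt estimate}

The quantity $\tau$ does not detect sheets lying on top of each other. The next
lemma deals with them, by a dimension-free version of the argument behind
Allard's Lipschitz approximation \cite{All}.

Let $r_0\in(0,1)$ and $\ell=\kappa_0r_0$, where $\kappa_0\le1/10$ is an absolute
constant chosen below. A \emph{fibre} is a segment $\{|s|\le\ell\}$ in some $U_j$
on which $(r,x)$ is fixed, with $r\ge2r_0$. It is \emph{simple} if it meets
$\Sigma$ in exactly one point, lies in $E_{j-1}$ below that point and in $E_j$
above it, and the point belongs to $\Sigma_j$ and has $\nu_s\ge19/20$. We measure
sets of fibres by the Gaussian measure in $(r,x)$. For $B\subset\Sigma\cap U_j$
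the area formula reads
\begin{equation}\label{area}
\int_B|\nu_s|\,e^{s^2/2}\,d\sigma=\int\#\{s:\ (r,s,x)\in B\}\,d\gamma(r,x).
\end{equation}

\begin{lem}\label{lem.fibres}
The points of $\Sigma\cap\{r\ge2r_0\}$ that do not lie on a simple fibre have
$\sigma$-measure at most $C\int_{r\ge r_0}\tau\,d\sigma+o(\eps)$. Consequently
\begin{equation}\label{folds}
\int_{r\ge2r_0}(1-p\cdot\nu)\,d\sigma\le C\int_{r\ge r_0}\tau\,d\sigma+o(\eps).
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda\le1/20$ be an absolute constant, to be chosen. Call a point
$c\in\Sigma\cap\{r\ge2r_0\}$ \emph{good} if $\tau(c)\le\lambda$ and
$\sup_tK_t(\tau\one_{r\ge r_0})(c)\le\lambda$, and \emph{bad} otherwise. By
Lemma~\ref{lem.av}(c) and $\tau^2\le\tau$, the bad points have measure at most
$C_\lambda\int_{r\ge r_0}\tau\,d\sigma$.

\emph{Claim: a fibre contains at most one good point.} Suppose that $c$ and
$c'=c+hp_j$ are good points on one fibre, with $0<h\le2\ell$. Let $t=Lh^2$, with
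$L$ large, and assume that $\kappa_0$ is so small that $t\le1/10$. Let $\chi$ be a
smooth monotone function of $p_j\cdot y$ which passes from $1$ at $c$ to $0$ at
$c'$, and is constant beyond these two values. We may take $|\chi'|\le C/h$ and
$|\chi''|\le C/h^2$. Then
\[
|\LL\chi|\le Ch^{-2}\big(1-(p_j\cdot\nu)^2+\ell^2\big).
\]
For $t'\le t$, the points whose $y$-coordinate is within $r_0/2$ of that of
$e^{-t'}c$ lie in $U_j\cap\{r\ge r_0\}$. By \eqref{subgauss}, the remaining
points contribute at most $Ct/r_0^2$ to $K_{t'}1(c)$. Hence
\[
K_{t'}\big(1-(p_j\cdot\nu)^2\big)(c)\le\lambda+CL\kappa_0^2 ,
\]
and the same holds at $c'$. Apply Lemma~\ref{lem.av}(a) to $\chi$ at $c$ and to
$1-\chi$ at $c'$. Add the two inequalities, and use Lemma~\ref{lem.av}(b) to move
from $c'$ to $c$. The result is
\[
2\le K_t1(c)+CL^{-1/2}+CL(\lambda+L\kappa_0^2).
\]
Since $K_t1\le7/4$, this is false if we fix $L$ large and then $\lambda$ and
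$\kappa_0$ small. The claim follows.

On almost every fibre, the points of $\Sigma$ are exactly the points where the
chamber changes, with the orientation given by $\nu_s$
\cite[Theorem 3.108]{AFP}. Consider such a fibre without bad points. By the claim,
the chamber changes at most once along it. If the fibre is not simple, it follows
that $A\ne A_0$ on a subset of $\{|s|\ge\ell/4\}$ of length at least $\ell/4$. By
Lemma~\ref{lem.dist}(iii), these fibres have measure $o(\eps)$. By \eqref{area},
the fibres containing a bad point have measure at most
$C\int_{r\ge r_0}\tau\,d\sigma$.

Each fibre carries at most one good point, and $|\nu_s|\ge19/20$ at that point.
So \eqref{area} also bounds the measure of the good points on non-simple fibres.
Adding the bad points and the set $\{|s|>\ell\}$, we obtain the first assertion.
On simple fibres $1-p\cdot\nu=1-\nu_s\le\tau$, which gives \eqref{folds}.
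\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.tilt}]
We use a test field that is radial near the junction, as in \cite{Si}, and normal
to the half-planes away from it. Let $r_0=\eta^2/100$ and $\ell=\kappa_0r_0$.
Choose a smooth function $k$ on $[0,\infty)$, supported in $[0,\eta]$, with
$0\le k(r)\le r$, $-\eta\le k'\le1$ and
\[
k(r)=r\ \text{ on }[0,\tfrac{r_0}2],\qquad k'\ge\tfrac13\ \text{ on }[0,2r_0],
\qquad k'\le\tfrac23\ \text{ on }[r_0,\infty).
\]
The field equal to $s\,p_j+k(r)\xi_j$ on $U_j$ coincides with $y$ for
$r\le r_0/2$. It is therefore smooth on $\{|s|<\ell\}$. Multiply it by a smooth
cutoff between $|s|=\ell/2$ and $|s|=\ell$, and call the result $X$. Then $DX$ and
$y\cdot X$ are bounded in terms of $\eta$. Stationarity, tested with $\rho X$,
and Lemma~\ref{lem.dist}(iii) give
\begin{equation}\label{cacc}
\int\big(\tau-k'(r)\nu_r^2+k'(r)-rk(r)\big)\,d\sigma=H+o(\eps).
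\end{equation}

Let $w(y)=k'(r)-|y|\,k(|y|)$. This function is Lipschitz and supported in
$\{r\le\eta\}$. Since $|(tk(t))'|\le2t$, it differs from $k'(r)-rk(r)$ by at most
$s^2\one_{r\le\eta}$. By Lemma~\ref{lem.dist}(ii), we may replace $k'(r)-rk(r)$
by $w$ in \eqref{cacc} at the cost of $C\eta\eps$.

The integral of $w\rho$ over the boundary of $Y\times\R^{N-2}$ is a multiple of
$\int_0^\infty(ke^{-r^2/2})'dr=0$. So \eqref{flux} gives
\[
\int w\,p\cdot\nu\,d\sigma=\int(A-A_0)\cdot(wy-\nabla w)\,\rho\,dz .
\]
On $U_j$ we have $wy-\nabla w=\omega\,y-k''(r)\xi_j$, where $\omega$ is a scalar
function with $|\omega|\le C\one_{r\le\eta}$. The first term contributes at most
$C\int_{r\le\eta}b\rho\,dz\le C\eta\eps$. For the second, note that
$(A-A_0)\cdot\xi_j=0$ on $U_j\setminus E_{j+1}$, and that $d_{j+1}\ge r\ge r_0/2$
wherever $k''\ne0$ in $U_j$. By Lemma~\ref{lem.dist}(iii) it contributes
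$o(\eps)$. Subtracting from \eqref{cacc}, we arrive at
\[
\int\big(\tau-k'\nu_r^2+w\,(1-p\cdot\nu)\big)\,d\sigma\le H+C\eta\eps+o(\eps).
\]
Now $\nu_r^2\le\tau$ and $w\ge\frac13\one_{r\le2r_0}-2\eta$. Hence
\[
\int_{r\ge\eta}\tau\,d\sigma+\frac13\int_{r_0\le r<\eta}\tau\,d\sigma
+\frac13\int_{r\le2r_0}(1-p\cdot\nu)\,d\sigma\le H+C\eta\eps+o(\eps).
\]
This contains the first assertion. Together with \eqref{folds} it gives
$\eps\le CH+C\eta\eps+o(\eps)$. Taking for $\eta$ a small absolute constant, we
get the second assertion.
\end{proof}

\subsection{The height estimate}

\begin{proof}[Proof of Proposition \ref{pro.height}]
By Proposition~\ref{pro.tilt} and Lemma~\ref{lem.dist}(i), for each fixed $\eta$
we eventually have $\int_{r\ge\eta}\tau\,d\sigma\le C\eps$.

\emph{Step 1: the height does not concentrate.} We claim that for every
$\kappa\in(0,\frac14)$ there is $\alpha>0$ such that
\begin{equation}\label{UI}
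\int_B\min(s^2,1)\,d\sigma\le C\kappa\eps+o(\eps)
\qquad\text{whenever }\sigma(B)\le\alpha .
\end{equation}
The regions $\{r\le\kappa\}$ and $\{|s|>\kappa/4\}$ are covered by
Lemma~\ref{lem.dist}(ii) and (iii). For the remaining region, take a cutoff
$\zeta=\zeta_1(r)\zeta_2(s)$ which equals $1$ there and is supported in
$\{r\ge\kappa/2,\ |s|\le\kappa/2\}$. Let $\varphi=\zeta\sqrt{s^2+\eps}$. The
function $\sqrt{s^2+\eps}$ is convex and $1$-Lipschitz in $s$, and the tangential
gradient of $s$ has length $\sqrt\tau$. Therefore
\[
\varphi+(\LL\varphi)_-\le C_\kappa\big(\sqrt{s^2+\eps}+\sqrt\tau\big)
\one_{\operatorname{spt}\zeta}.
\]
The right side has norm at most $C_\kappa\sqrt\eps$ in $L^2(\sigma)$. Now
\eqref{UI} follows from Lemma~\ref{lem.av}(d), choosing first $t$ and then
$\alpha$ small.

\emph{Step 2: three height functions.} Fix a small $\eta>0$. We use the fibres of
Lemma~\ref{lem.fibres} with $r_0=\eta/2$ and $\ell=\kappa_0r_0$. Let $\Sigma'$ be
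the set of points of $\Sigma$ on simple fibres with $r\ge2\eta$ and
$|s|\le\ell/2$. By Lemmas~\ref{lem.dist} and~\ref{lem.fibres},
\begin{equation}\label{rest}
\sigma(\Sigma\setminus\Sigma')\le C\eta+o(1).
\end{equation}
Call a quantity \emph{negligible} if its size is at most
$C(\sqrt\eta+o(1))\sqrt\eps$. By \eqref{rest} and Cauchy--Schwarz, the integrals
of $|\nu-p|$ and of $\sqrt\tau\,\one_{r\ge\eta}$ over $\Sigma\setminus\Sigma'$ are
negligible.

Let $\chi(s)\in[0,1]$ be a cutoff between $|s|=\ell/2$ and $|s|=\ell$. Let
$\psi\le2/\eta$ be a smooth probability density supported in $(\eta,2\eta)$, and
let $\Psi(r)=\int_0^r\psi$. In the coordinates of $U_j$ define
\begin{align*}
f_j(r,x)&=\int\big(\one_{E_{j-1}}-\one_{s<0}\big)\chi(s)e^{-s^2/2}\,ds
&&(r>\eta),\\
F_j(r,x)&=\Psi(r)f_j(r,x)+\int_r^\infty\psi(t)f_j(t,x)\,dt&&(r\ge0).
\end{align*}
Thus $F_j=f_j$ for $r\ge2\eta$, the function $F_j$ does not depend on $r$ for
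$r\le\eta$, and $\partial_rF_j=\Psi\,\partial_rf_j$. The Gaussian $L^1$ norm and
the Gaussian total variation of $F_j$ on $\{0<r\le2\eta\}$ are at most $C$ times
those of $f_j$ on $\{\eta<r\le2\eta\}$.

Let $\pi(r,s,x)=(r,x)$, and let $\nu'=(\nu_r,\nu_x)$, so that $|\nu'|^2=\tau$. The
measure $\gamma Df_j$ is the image under $\pi$ of $-\chi\nu'\sigma$ restricted to
$\partial^*E_{j-1}\cap U_j$, with the normal pointing out of $E_{j-1}$. By
\eqref{area}, the part coming from $\Sigma'$ has the form $G_j\gamma$, where
$G_j=-e^{-s^2/2}\nu'/\nu_s$ on $\pi(\Sigma'\cap U_j)$ and $G_j=0$ elsewhere.
Consequently
\begin{equation}\label{G}
\gamma DF_j=G_j\gamma+R_j,\qquad
\sum_j\int|G_j|^2d\gamma\le\frac{20}{19}\int_{r\ge\eta}\tau\,d\sigma,
\end{equation}
with $\|R_j\|$ negligible.

\emph{Step 3: the low modes.} We show that the following quantities are
negligible. The superscripts denote components, and the integrals in $(r,x)$ are
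over $\{r>0\}$.
\begin{gather}
\int\Big|\sum_jF_j(0,x)\Big|\,d\gamma(x),\label{low1}\\
\sum_jp_j\int F_j\,d\gamma,\label{low2}\\
\sum_jp_j\otimes\int G_j^x\,d\gamma,\qquad\sum_j\int G_j^r\,d\gamma .\label{low3}
\end{gather}
We use the identity
\begin{equation}\label{AA}
A_0-A=(\one_{E_{j-1}}-\one_{s<0})\,p_j\qquad\text{on }U_j\setminus E_{j+1}.
\end{equation}
By Lemma~\ref{lem.dist}(iii), the sets $U_j\cap E_{j+1}\cap\{r\ge\eta\}$ and
$\{A\ne A_0,\ |s|>\ell/2\}$ have Gaussian measure $o(\eps)$.

Let $\zeta(y)=1-\Psi(r)$, so that $J\nabla\zeta=-\psi(r)p_j$ on $U_j$. The
divergence in $y$ of $J^T(A-A_0)$ is the measure $(J^Tp)\cdot\nu\,\mu$, and
$|(J^Tp)\cdot\nu|\le|\nu-p|$. Integration by parts in $y$ therefore gives
\[
\int\Big|\int(A-A_0)\cdot J\nabla\zeta\,dy\Big|\,d\gamma(x)
\le C\int_{r\le2\eta}|\nu-p|\,d\sigma ,
\]
which is negligible. By \eqref{AA}, the inner integral equals $\sum_jF_j(0,x)$,
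except for the two small sets just mentioned and the missing weight
$e^{-s^2/2}$. The weight causes an error of at most
$C\ell^2\eta^{-1}\gamma(A\ne A_0)\le C\eta\sqrt\eps$. This proves the bound for
\eqref{low1}.

By \eqref{grad}, $\int y\,d\sigma=0$. By H\"older's inequality, \eqref{subgauss}
and \eqref{b}, both $\int|y|(1-p\cdot\nu)\,d\sigma$ and $\int|y|\,b\rho\,dz$ are
$O(\eps^{2/3})$. Applying \eqref{flux} to the components of $y$, for $A$ and for
$A_0$, we get
\[
\int(A_0-A)\rho\,dz=\int y\,(p\cdot\nu)\,d\sigma+\int y\,b\rho\,dz=O(\eps^{2/3}).
\]
By \eqref{AA} and Lemma~\ref{lem.dist}(iv), the left side differs from
\eqref{low2} by $O(\eta\sqrt\eps)+o(\eps)$. So \eqref{low2} is negligible.

Finally, the condition $M(0)=(S,0)$ with $S$ symmetric says that
\[
\sum_jp_j\otimes\int_{\Sigma_j}\nu_x\,d\sigma=0,\qquad
\sum_j\int_{\Sigma_j}\xi_j\cdot\nu\,d\sigma=0 .
\]
The integrands are bounded by $|\nu-p|$. Replacing $\Sigma_j$ by its subset
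$\Sigma'\cap U_j$ thus makes a negligible change, and it produces \eqref{low3} up
to sign.

\emph{Step 4: conclusion.} Let $Q$ be the orthogonal reflection of $\R^3$ in the
plane $(1,1,1)^\perp$. Extend $F=(F_0,F_1,F_2)$ to $\R^{N-1}$ by
$F(-r,x)=QF(r,x)$. Accordingly, extend $G^x$ by $QG^x$ and $G^r$ by $-QG^r$. The
jump of $F$ across $\{r=0\}$ has negligible mass by \eqref{low1}. The only linear
relation among the $p_j$ is $\sum p_j=0$. So \eqref{low2} and \eqref{low3} show
that the means of the extended $F$ and $G$ are negligible. We apply
Lemma~\ref{lem.poinc} with $L=K\sqrt\eps$, where $K\ge1$. Using \eqref{G} and
Proposition~\ref{pro.tilt}, we obtain
\[
\int_{r>0}\min(|F|^2,K^2\eps)\,d\gamma
\le\frac{10}{19}H+CK(\sqrt\eta+o(1))\eps .
\]

At a point of $\Sigma'\cap U_j$ we have $F_j\circ\pi=\int_0^se^{-t^2/2}dt$, so
$|F_j\circ\pi|\ge(1-\ell^2)|s|$. Let
$B=(\Sigma\setminus\Sigma')\cup\{|s|>K\sqrt\eps/2\}$. By \eqref{area},
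\[
\int_{\Sigma\setminus B}s^2\,d\sigma
\le\frac{11}{10}\sum_j\int_{r>0}\min\Big(F_j^2,\frac{K^2\eps}4\Big)d\gamma
\le\frac23H+CK(\sqrt\eta+o(1))\eps .
\]
By \eqref{rest} and Lemma~\ref{lem.dist}(i),
$\sigma(B)\le C\eta+CK^{-2}+o(1)$. Given $\kappa$, take $\alpha$ from Step~1.
Choose $K$ large and then $\eta$ small, so that $K\sqrt\eta\le\kappa$ and
eventually $\sigma(B)\le\alpha$. Adding \eqref{UI}, we find
$H\le\frac23H+C\kappa\eps+o(\eps)$. Since $\kappa$ is arbitrary, $H=o(\eps)$.
\end{proof}

\section{Proof of the bound for junctions of higher order}\label{sec.order}

We perturb the cluster by one step of the thresholding scheme of Merriman, Bence
and Osher \cite{MBO}.

\begin{proof}[Proof of Theorem \ref{thm.order}]
Let $u_i(c)=\gamma(\E(i)-c)$ and $C_i=\{c:\ u_i(c)=\max_ju_j(c)\}$. These closed
sets cover $\R^N$. On $C_i$ we have $u_i\ge1/m$, so $C_i$ lies within bounded
distance of $\E(i)$. By hypothesis, some point $c$ belongs to $q$ of the sets.
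Then $u(c)$ lies in the polytope
\[
\Pi=\Big\{v\in\R^m:\ 0\le v_i\le\frac1q,\ \sum v_i=1\Big\}.
\]
Each vertex of $\Pi$ has $q$ entries equal to $1/q$ and the others zero, so
$I_m=\vartheta_q$ at the vertices. By \eqref{subgauss}, Theorem~\ref{thm.MN} and
concavity,
\[
\Theta\ge\Phi(c,1)\ge I_m(u(c))\ge\vartheta_q .
\]

Suppose that equality holds. All entries of $u(c)$ are positive, so $I_m$ is
strictly concave near $u(c)$. Hence $u(c)$ is a vertex of $\Pi$, and $m=q$. By
the equality case of Theorem~\ref{thm.MN}, $\E$ is an isometric image of
$\mathcal S_q\times\R^{N-q+1}$. As $\E$ is a cone with vertex $0$, the isometry
can be taken linear. Conversely, $\mathcal S_q\times\R^{N-q+1}$ has density
$\vartheta_q$. It has order at least $q$ by the Knaster--Kuratowski--Mazurkiewicz
lemma, applied to the simplex that defines $\mathcal S_q$.
\end{proof}

\section{Consequences and an example}\label{sec.cons}

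\subsection{Points of low density}

\begin{cor}
Let $\mathcal F$ be a $(\Lambda,\rho)$-minimizing cluster in the sense of
\cite{HM}, for instance an isoperimetric cluster. Suppose that at least three
chambers have positive lower density at $x$, and that
$\Theta_x(\mathcal F)<3/2+\delta$. Then $\Theta_x(\mathcal F)=3/2$, and every
blow-up of $\mathcal F$ at $x$ is a rotation of $Y\times\R^{N-2}$.
\end{cor}

\begin{proof}
Every blow-up is a minimizing conical cluster with at least three chambers and
density $\Theta_x(\mathcal F)$. Apply Theorem~\ref{thm.gap}.
\end{proof}

\subsection{Cones of high order}

\begin{lem}\label{lem.order}
Let $\E$ be a conical cluster in $\R^N$.
\begin{itemize}
\item[(i)] If $\E$ is minimizing and has at least three chambers, then it has
order at least $3$.
\item[(ii)] If each set $\overline{\E(i)}\setminus\{0\}$ lies in an open
half-space bounded by a hyperplane through $0$, then $\E$ has order at least
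$N+1$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), rescale as in Proposition~\ref{pro.HM}, with $l$ large, and take
$\varrho$ small. Only three sets of the cover meet the triangle with vertices
$a_0,a_1,a_2$. The one belonging to $Y_j$ misses the side opposite to $a_j$. By
the Knaster--Kuratowski--Mazurkiewicz lemma, the three sets have a common point.

For (ii), choose vectors $v_i$ with $v_i\cdot z\ge|z|$ on $\E(i)$, such that any
$N$ or fewer of them are linearly independent. Suppose that a cover as in the
definition of order has no $(N+1)$-fold point. On a large closed ball, slightly
larger open sets have the same property. Let $\varphi_i$ be a subordinate
partition of unity. The field $\sum\varphi_iv_i$ points outward on the boundary
of the ball, so it vanishes somewhere. At such a point at most $N$ of the
$\varphi_i$ are nonzero, which contradicts the choice of the $v_i$.
\end{proof}

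\begin{cor}
A stationary conical cluster as in Lemma~\ref{lem.order}{\rm(ii)} has density at
least $\vartheta_{N+1}$, with equality only for $\mathcal S_{N+1}$ up to a
rotation.
\end{cor}

\subsection{Many chambers with bounded density}

Since $\vartheta_q\to\infty$, the next example shows that the order cannot be
replaced by the number of chambers in Theorem~\ref{thm.order}. We do not claim
that these cones are minimizing.

\begin{pro}
For every $m\ge7$ there is a stationary conical cluster in $\R^4$ with $m+7$
chambers and density less than $7/2$.
\end{pro}

\begin{proof}
View $\mathbb S^3$ as a subset of $\mathbb C^2$. Divide it into seven equal
sectors $V_i$ by the half-spheres $\arg z_1\in\frac{2\pi}7\mathbb Z$. Divide it
also into $m$ equal sectors $W_l$ by the half-spheres
$\arg z_2\in\frac{2\pi}m\mathbb Z$. Let $\Gamma$ be the finite group generated by
the reflections in the hyperplanes containing these half-spheres. It permutes
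each family of sectors transitively.

To a $\Gamma$-invariant set $D\subset\mathbb S^3$ of finite perimeter, associate
the partition formed by the sets $V_i\setminus D$ and $W_l\cap D$. By compactness
and lower semicontinuity, some $D$ minimizes the perimeter of this partition.

The flow of a $\Gamma$-equivariant vector field preserves all the mirrors, and
hence the class of competitors. So the first variation vanishes on equivariant
fields. Averaging over $\Gamma$ shows that it vanishes on all fields tangent to
$\mathbb S^3$. The cone over the partition is therefore stationary, and its
density is the minimal perimeter divided by $4\pi$.

The choice $D=\emptyset$ has perimeter $14\pi$, and $D=\mathbb S^3$ has perimeter
$2\pi m\ge14\pi$. Now take $D=\{z_1\in t\mathcal P\}$, where $\mathcal P$ is the
convex hull of the seventh roots of unity and $t$ is small. Compared with
$D=\emptyset$, this removes seven strips of width $t$ along the circle
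$\{z_1=0\}$. It adds seven strips of width $2t\sin\frac\pi7$, and $m$ walls of
area $O(t^2)$. The perimeter is thus
\[
14\pi+14\pi t\Big(2\sin\frac\pi7-1\Big)+O_m(t^2)<14\pi .
\]
So the density is less than $7/2$, and both the minimizer $D$ and its complement
have positive measure. By transitivity, all $m+7$ chambers have positive measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of
Math. 95 (1972), 417--491.

\bibitem{Alm} F.~J. Almgren, \emph{Existence and regularity almost everywhere of
solutions to elliptic variational problems with constraints}, Mem. Amer. Math.
Soc. 4 (1976), no.~165.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bo} V.~I. Bogachev, \emph{Gaussian measures}, American Mathematical
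Society, 1998.

\bibitem{CLY} S.-Y. Cheng, P.~Li and S.-T. Yau, \emph{Heat equations on minimal
submanifolds and their applications}, Amer. J. Math. 106 (1984), 1033--1065.

\bibitem{CES} M.~Colombo, N.~Edelen and L.~Spolaor, \emph{The singular set of
minimal surfaces near polyhedral cones}, J. Differential Geom. 120 (2022),
411--503.

\bibitem{HM} J.~Hirsch and M.~Marini, \emph{Lower bound for the perimeter density
at singular points of a minimizing cluster in $\R^N$}, ESAIM Control Optim. Calc.
Var. 26 (2020), Paper No.~1. Numbering as in arXiv:1801.09298.

\bibitem{Hu} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean
curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{IW} T.~Ilmanen and B.~White, \emph{Sharp lower bounds on density for
area-minimizing cones}, Camb. J. Math. 3 (2015), 1--18.

\bibitem{KN} S.~Khot and A.~Naor, \emph{Approximate kernel clustering},
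Mathematika 55 (2009), 129--165.

\bibitem{LM} G.~Lawlor and F.~Morgan, \emph{Paired calibrations applied to soap
films, immiscible fluids, and surfaces or networks minimizing other norms},
Pacific J. Math. 166 (1994), 55--83.

\bibitem{LWWXZ} C.~Lu, G.~Wang, G.~Wang, C.~Xia and X.~Zhang,
\emph{L\'evy--Gromov isoperimetric inequalities for clusters}, arXiv:2612.38858.

\bibitem{Ma} F.~Maggi, \emph{Sets of finite perimeter and geometric variational
problems}, Cambridge University Press, 2012.

\bibitem{MBO} B.~Merriman, J.~K. Bence and S.~J. Osher, \emph{Motion of multiple
junctions: a level set approach}, J. Comput. Phys. 112 (1994), 334--363.

\bibitem{MN} E.~Milman and J.~Neeman, \emph{The Gaussian double-bubble and
multi-bubble conjectures}, Ann. of Math. 195 (2022), 89--206.

\bibitem{OA} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint,
2026, github.com/openai/math.

\bibitem{Ro} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general
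positive operators}, Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem{Si} L.~Simon, \emph{Cylindrical tangent cones and the singular set of
minimal submanifolds}, J. Differential Geom. 38 (1993), 585--652.

\bibitem{Ta} J.~E. Taylor, \emph{The structure of singularities in
soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. 103 (1976),
489--539.

\end{thebibliography}

\end{document}
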